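\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=red, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{eme}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\EQT}{\operatorname{EQT}}
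\newcommand{\rc}{\operatorname{rc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wh}{\widehat}

\title[The relative radius of comparison and finite index]{The relative radius of comparison of finite index inclusions and of crossed products by finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be a stably finite simple non-type-I C*-algebra, not assumed to be unital, separable, or exact, and let $\alpha$ be an action of a finite group $G$ on $A$ with the weak tracial Rokhlin property. Let $a$ be a non-zero positive element of the Pedersen ideal of $A^\alpha \otimes \mathcal{K}$. We show that, relative to $[a]$, the radius of comparison of $\operatorname{Cu}(A^\alpha)$ equals that of $\operatorname{Cu}(A)$, and the radius of comparison of $\operatorname{Cu}(A \rtimes_\alpha G)$ is exactly $1/|G|$ times this number. Only upper bounds were known, even for Rokhlin actions on unital algebras. For an arbitrary action of $G$, we show that the radius for the crossed product lies between $1/|G|$ times the radius for $A$ and the radius for $A$ itself. Both bounds are sharp. In particular, strict comparison passes to the crossed product by every finite group action. These results follow from a general theorem: in a finite index inclusion of such algebras, the relative radius of comparison of the larger algebra is at most that of the smaller one.
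\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The radius of comparison $\rc (A)$ of a stably finite unital C*-algebra $A$, due to Toms \cite{Tom06}, is the smallest gap between the ranks of two positive elements which forces one to be Cuntz subequivalent to the other. Blackadar, Robert, Tikuisis, Toms, and Winter \cite{BRTW12} measured this gap against an arbitrary full element $a \in (A \otimes \cK)_+$. The resulting relative radius of comparison $\rc (\Cu (A), [a])$ makes sense without a unit.

The behavior of this invariant under an action $\af \colon G \to \Aut (A)$ of a finite group was first studied by Asadi-Vasfi, Golestani, and Phillips \cite{AGP21}. For $A$ stably finite, simple, infinite-dimensional, and unital, and $\af$ with the weak tracial Rokhlin property, they obtained
\begin{equation}\label{EqKnown}
\rc (A^\af) \leq \rc (A)
\qquad \mbox{and} \qquad
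\rc (A \rtimes_\af G) \leq \frac{1}{\card (G)} \cdot \rc (A).
\end{equation}
They built an example with positive radius in which equality holds, and left the reverse inequalities open. Asadi-Vasfi and Elliott \cite{AE25} extended (\ref{EqKnown}) to the relative radius of comparison of non-unital algebras, assuming for the second inequality that $A$ is exact and that $a$ is in the Pedersen ideal. They asked whether exactness is needed (Question~4.8 of \cite{AE25}), and whether the first inequality is an equality relative to every $a$, at least in the example just mentioned (Question~5.9 of \cite{AE25}). The first question has gained weight with the announcement that $2$-quasitraces need not be traces \cite{OAIq}. The recent paper \cite{AP26} still has (\ref{EqKnown}) only as a pair of inequalities.

Much less was known without a Rokhlin type hypothesis. For weakly tracially strictly approximately inner actions there is the estimate $\rc (A) \leq \rc (A \rtimes_\af G)$ of \cite{ASV23}. The problem of whether a crossed product by a pointwise outer action can have a larger radius of comparison than the original algebra is raised in \cite{AHS25}. In the case of radius zero, permanence results under tracial Rokhlin type hypotheses are in \cite{ABMPS26}. For separable unital nuclear algebras, permanence of strict comparison follows from two recent preprints on $\mathcal{Z}$-stability \cite{OAIc, OAIe}.

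In this paper, we settle these questions for finite groups. The central result is Theorem~\ref{ThmIndex}: if $B \subseteq A$ is a finite index inclusion of stably finite simple non-type-I C*-algebras and $a \in \Ped (B \otimes \cK)_+ \setminus \{0\}$, then
\begin{equation}\label{EqIntroIndex}
\rc \big( \Cu (A), \ [a] \big) \leq \rc \big( \Cu (B), \ [a] \big).
\end{equation}
Now let $\af$ be \emph{any} action of a finite group $G$ on such an algebra $A$, and let $a \in \Ped (A^\af \otimes \cK)_+$ be full in $A^\af \otimes \cK$. We deduce in Theorem~\ref{ThmAny} that
\begin{align*}
\frac{1}{\card (G)} \cdot \rc \big( \Cu (A), \ [a] \big)
& \leq \rc \big( \Cu (A \rtimes_\af G), \ [a] \big)
\\
& \leq \rc \big( \Cu (A), \ [a] \big)
\leq \rc \big( \Cu (A^\af), \ [a] \big).
\end{align*}
Consequently, if one of $A$, $A^\af$, and $A \rtimes_\af G$ has strict comparison, then all three are pure (Corollary~\ref{CorStrict}). If $\af$ has the weak tracial Rokhlin property, we combine our lower bounds with the upper bound for fixed point algebras in \cite{AE25} to get, in Theorem~\ref{ThmRokhlin}, the exact values
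\[
\card (G) \cdot \rc \big( \Cu (A \rtimes_\af G), \ [a] \big)
= \rc \big( \Cu (A^\af), \ [a] \big)
= \rc \big( \Cu (A), \ [a] \big).
\]
None of these results assumes a unit, separability, exactness, stable rank one, or any condition on the space of quasitraces.

The idea behind (\ref{EqIntroIndex}) is as follows. Suppose that the ranks of $x, y \in \Cu (A)$ differ by more than the radius of comparison of $B$. We first place all of $x$ inside $y$, except for a remainder of uniformly small rank. By finiteness of the index, this remainder is dominated by a small element of $\Cu (B)$. We then show that the unused part of $y$ dominates an element of $\Cu (B)$ whose rank is almost the entire gap. Comparison in $B$ takes care of the remainder.

The difficulty is to do this uniformly over all quasitraces, with no comparison available in $A$. For this we prove a generic rank theorem (Theorem~\ref{ThmGeneric} and Proposition~\ref{PrpS}). It says that if the radius of comparison of $B$ is merely finite, and the rank of $c \in (A \otimes \cK)_+$ is at most that of $b \in (A \otimes \cK)_+$, then for a dense $G_\dt$ set of elements $v$, the rank of $b v c$ equals that of $c$ at every quasitrace. The closest earlier results of this kind assume stable rank one \cite{Thi20, APRT22, Fu26} or subquadratic dimension growth \cite{KT26}. Some hypothesis is to be expected, since Toms \cite{Tom26} has used degeneracy loci to obstruct comparison in a uniform tracial completion. Lemma~\ref{LemReshape} plays the role here which the quadratic codimension of those loci plays in \cite{Tom26, KT26}.

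\subsection*{Organization of the paper}
Section~\ref{SecPrelim} fixes notation and collects facts about ranks. Section~\ref{SecGeneric} contains the generic rank theorem and an application to the realization of ranks. We prove (\ref{EqIntroIndex}) in Section~\ref{SecIndex} and apply it to group actions in Section~\ref{SecCrossed}. Section~\ref{SecExamples} gives examples and an open question.

\section{Preliminaries}\label{SecPrelim}

This section contains the background on the Cuntz semigroup and on quasitraces which we need. The material is essentially known, and we add short proofs where the formulation is adapted to our purposes.

\begin{ntn}
Let $A$ be a C*-algebra. Its unitization, multiplier algebra, and Pedersen ideal are $A^+$, $\cM (A)$, and $\Ped (A)$. For $a \in A_+$ and $\dt > 0$, we set
\[
a_\dt = (a - \dt)_+ \in A
\qquad \mbox{and} \qquad
\xi_\dt (a) = (1 - \dt^{-1} a)_+ \in A^+.
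\]
Then $a_\dt \xi_\dt (a) = 0$ and $\| \xi_\dt (a) a \xi_\dt (a) \| \leq \dt$. The elements $1 - \xi_\dt (a)$ and $1 - \xi_\dt (a)^2$ are in $C^* (a)$ and are Cuntz equivalent to $a$. Inequalities between functions, strict or not, are meant pointwise.
\end{ntn}

\subsection{The Cuntz semigroup}

We write $\precsim_A$ for Cuntz subequivalence and $[a]_A$, or $[a]$, for the class of $a \in (A \otimes \cK)_+$ in $\Cu (A)$. We use the axioms (O1)--(O4) of \cite{CEI08} without comment. Recall that $x \ll [a]$ if and only if $x \leq [a_\dt]$ for some $\dt > 0$. We also need the following property, from \cite{RW10}.
\begin{enumerate}
\item[(O5)]
If $x' \ll x \leq y$ in $\Cu (A)$, then there is $z$ such that $x' + z \leq y \leq x + z$.
\end{enumerate}

\begin{lem}\label{LemCuntz}
Let $A$ be a C*-algebra, let $a, b \in A_+$, and let $\eta > 0$.
\begin{enumerate}
\item\label{LemCuntz1}
If $a \leq b + \eta \cdot 1$, then $a_\eta \precsim_A b$.
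\item\label{LemCuntz2}
If $a \precsim_A b$, then there are $\dt > 0$ and a contraction $s \in b_\dt A \subseteq b A$ such that $s^* s a_\eta = a_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
In (\ref{LemCuntz1}), we have $a_\eta^3 = a_\eta (a - \eta) a_\eta \leq a_\eta b a_\eta$. In (\ref{LemCuntz2}), Proposition~2.4 of \cite{Ror92} gives $\dt > 0$ and $r \in A$ with $a_{\eta / 2} = r^* b_{2 \dt} r$. Take $s = b_{2 \dt}^{1/2} r h (a)$, where $h (t) = \max (t - \eta / 2, \, \eta / 2)^{-1/2}$.
\end{proof}

\begin{dfn}
An element $x \in \Cu (A)$ is \emph{bounded} if $x \ll y$ for some $y \in \Cu (A)$.
\end{dfn}

Boundedness passes to smaller elements, to finite sums, and to images under maps induced by homomorphisms. A positive element of $\Ped (A \otimes \cK)$ is dominated by a finite sum of elements of the form $c_\dt$ (Section~5.6 of \cite{Ped}), so its class is bounded. If $A$ is simple, $x$ is bounded, and $h \in \Cu (A) \setminus \{0\}$, then $x \leq N h$ for some $N \in \N$.

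\subsection{Quasitraces and ranks}

Let $\EQT_2 (A)$ be the cone of lower semicontinuous $2$-quasitraces $(A \otimes \cK)_+ \to [0, \infty]$. By Proposition~4.2 and Theorem~4.4 of \cite{ERS11}, the formulas
\[
d_\tau (b) = \lim_{n \to \infty} \tau (b^{1/n})
\qquad \mbox{and} \qquad
\tau (b) = \int_0^\infty d_\tau (b_t) \, dt
\]
identify $\EQT_2 (A)$ with the cone of functionals on $\Cu (A)$. This cone is compact Hausdorff, and $\tau_i \to \tau$ if and only if
\begin{equation}\label{EqTop}
\limsup_i \tau_i (b_\ep) \leq \tau (b) \leq \liminf_i \tau_i (b)
\end{equation}
for all positive $b$ and all $\ep > 0$. Quasitraces preserve order. We write $\tau_0$ for the zero quasitrace and $\tau_\infty$ for the one which is infinite on all non-zero elements.

The following statement, called Edwards' condition, is the main theorem of \cite{APRT21}.

\begin{thm}\label{ThmEdwards}
Let $A$ be a C*-algebra, let $\ld$ be a functional on $\Cu (A)$, and let $x, y \in \Cu (A)$. Then, with $\ld_1$ and $\ld_2$ ranging over functionals,
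\[
\sup \{ \ld (z) \colon z \leq x, y \}
= \inf \{ \ld_1 (x) + \ld_2 (y) \colon \ld = \ld_1 + \ld_2 \}.
\]
\end{thm}

\begin{ntn}\label{NtnQ}
Let $A$ be a stable, stably finite, simple, non-type-I C*-algebra. Fix $e \in A_+ \setminus \{0\}$ with $[e]$ bounded, and set
\[
Q (A) = \{ \tau \in \EQT_2 (A) \colon \tau (e) = 1 \}.
\]
For $x \in \Cu (A)$, define $\wh{x} \colon Q (A) \to [0, \infty]$ by $\wh{x} (\tau) = d_\tau (x)$. If $v$ is an element of $A$, or a rectangular matrix over $A$, its \emph{rank} is the function $\rk (v) = \wh{[v^* v]}$. An \emph{evaluation function} is a function on $Q (A)$ of the form $\tau \mapsto \tau (b)$, with $b \in A_+$ and $[b]$ bounded. Positive constants, and positive multiples of evaluation functions, are evaluation functions.
\end{ntn}

\begin{lem}\label{LemQ}
Adopt Notation~\ref{NtnQ}, and let $x, y \in \Cu (A)$.
\begin{enumerate}
\item\label{LemQ1}
$Q (A)$ is non-empty, compact, and convex, and evaluation functions are finite, continuous, and affine. Every element of $\EQT_2 (A) \setminus \{ \tau_0, \tau_\infty \}$ is a positive multiple of an element of $Q (A)$.
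\item\label{LemQ2}
If $x' \ll x$, there is an evaluation function $g$ with $\wh{x'} \leq g \leq \wh{x}$. Moreover, $\wh{x}$ is the sum of a series of evaluation functions.
\item\label{LemQ3}
If $f \colon Q (A) \to \mathbb{R}$ is upper semicontinuous and $f < \wh{x}$, then there are $x' \ll x$ with $f < \wh{x'}$ and a continuous function $g$ with $f < g < \wh{x}$.
\item\label{LemQ4}
If $x$ is bounded then $\sup \wh{x} < \infty$, and if $x \neq 0$ then $\inf \wh{x} > 0$. For every $\ep > 0$ there is a bounded $h \neq 0$ with $\wh{h} \leq \ep$.
\item\label{LemQ5}
If $f \colon Q (A) \to \mathbb{R}$ is affine and $f \leq \wh{x}, \wh{y}$, then $f \leq \sup \{ \wh{z} \colon z \leq x, y \}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b \in A_+ \setminus \{0\}$ have bounded class, and choose $\dt > 0$ and $N$ with $[b] \leq N [b_{2 \dt}]$. Then $d_\tau (b) \leq N \dt^{-1} \tau (b_\dt)$. So, for $\ep < \dt$,
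\[
\tau (b) \leq \tau (b_\ep) + \ep d_\tau (b) \leq (1 + \ep N \dt^{-1}) \tau (b_\ep).
\]
By (\ref{EqTop}), $\tau \mapsto \tau (b)$ is continuous from $\EQT_2 (A)$ to $[0, \infty]$. Also, $\tau (b)$, $d_\tau (b)$, $d_\tau (e)$, and $\tau (e)$ are bounded by constant multiples of one another, independently of $\tau$. A stably finite simple C*-algebra has a quasitrace other than $\tau_0$ and $\tau_\infty$ (see \cite{BK04}). This proves (\ref{LemQ1}) and the first sentence of (\ref{LemQ4}). For the second, Lemma~2.4 of \cite{Ph14} gives, for each $n$, an element $h \neq 0$ with $n h \leq [e]$.

Write $x = [c]$. The evaluation functions $g^{(\eta)} (\tau) = \tau (1 - \xi_\eta (c_\eta))$ satisfy $\rk (c_{2 \eta}) \leq g^{(\eta)} \leq \wh{x}$. They increase to $\wh{x}$ as $\eta$ decreases to $0$, and their differences are evaluation functions. This proves (\ref{LemQ2}). In particular, ranks are lower semicontinuous, and (\ref{LemQ3}) follows by compactness.

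For (\ref{LemQ5}), any decomposition of $\tau \in Q (A)$ as a sum of two quasitraces has the form $t \tau_1 + (1 - t) \tau_2$ with $\tau_1, \tau_2 \in Q (A)$ and $t \in [0, 1]$. Since $t \wh{x} (\tau_1) + (1 - t) \wh{y} (\tau_2) \geq f (\tau)$, Theorem~\ref{ThmEdwards} applies.
\end{proof}

Ranks obey the familiar rules of linear algebra. They are additive on direct sums, $\rk (v^*) = \rk (v)$, $\rk (v + w) \leq \rk (v) + \rk (w)$, and $\rk (s v t) \leq \rk (v)$ for matrices $s, t$ over $\cM (A)$. We need three more rules.

\begin{lem}\label{LemRank}
Adopt Notation~\ref{NtnQ}, and let $u, v, w \in A$.
\begin{enumerate}
\item\label{LemRank1}
For continuous $f \colon Q (A) \to \mathbb{R}$, the set $\{ v \in A \colon \rk (v) > f \}$ is open. If $u' \in \overline{A u}$ and $w' \in \overline{w A}$, then $\rk (u' v w') \leq \rk (u v w)$.
\item\label{LemRank2}
$\rk \left( \begin{smallmatrix} u & 0 \\ w & v \end{smallmatrix} \right) \geq \rk (u) + \rk (v)$.
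\item\label{LemRank3}
$\rk (u v) + \rk (v w) \leq \rk (u v w) + \rk (v)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\| w^* w - v^* v \| \leq \dt$, then $\rk (w) \geq \rk ((v^* v)_\dt)$ by Lemma~\ref{LemCuntz}(\ref{LemCuntz1}). With Lemma~\ref{LemQ}(\ref{LemQ3}), this gives openness. It also shows that $v \mapsto \rk (v) (\tau)$ is lower semicontinuous for each $\tau$, which gives the rest of (\ref{LemRank1}). In (\ref{LemRank2}), conjugation by a diagonal scalar matrix replaces $w$ with $t w$ for any $t > 0$, and we let $t \to 0$. Part (\ref{LemRank3}) follows from (\ref{LemRank2}) and the identity
\[
\begin{pmatrix} u v & 0 \\ v & v w \end{pmatrix}
= \begin{pmatrix} u \\ 1 \end{pmatrix} v \begin{pmatrix} 1 & w \end{pmatrix}
- \begin{pmatrix} 0 & u v w \\ 0 & 0 \end{pmatrix}. \qedhere
\]
\end{proof}

\subsection{The relative radius of comparison}

The following definition is from \cite{BRTW12}, in the notation of \cite{AE25}.

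\begin{dfn}
Let $A$ be a C*-algebra, let $w \in \Cu (A)$ be full, and let $r \in (0, \infty)$. Then $\Cu (A)$ has \emph{$r$-comparison relative to $w$} if $x \leq y$ whenever $d_\tau (x) + r \cdot d_\tau (w) \leq d_\tau (y)$ for all $\tau \in \EQT_2 (A)$. The infimum of all such $r$, taken to be $\infty$ if there are none, is denoted by $\rc (\Cu (A), w)$.
\end{dfn}

\begin{rmk}\label{RmkRc}
We use the following facts.
\begin{enumerate}
\item\label{RmkRc1}
In the setting of Notation~\ref{NtnQ}, it suffices to test the inequality on $Q (A)$. Indeed, it then forces $y \neq 0$, and so it also holds at $\tau_\infty$.
\item\label{RmkRc2}
$\rc (\Cu (A), n w) = \frac{1}{n} \rc (\Cu (A), w)$, and $w \leq w'$ implies $\rc (\Cu (A), w') \leq \rc (\Cu (A), w)$.
\item\label{RmkRc3}
The relative radius of comparison of a finite direct sum is the maximum of those of the summands. It is unchanged by stabilization and by passing to a full corner containing the given element (Corollary~4.6 of \cite{AE25}).
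\item\label{RmkRc4}
If $A$ is unital and all its quotients are stably finite, then $\rc (\Cu (A), [1]) = \rc (A)$ (Proposition~3.2.3 of \cite{BRTW12}).
\end{enumerate}
\end{rmk}

\section{Generic elements have maximal rank}\label{SecGeneric}

Throughout this section, $A$ is as in Notation~\ref{NtnQ}. We think of $b v a$ as a map from $a$ to $b$, and we want to know its rank for most $v \in A$. We first set up a function which records this rank, and establish the properties it has in every such algebra.

\begin{dfn}
For $a, b \in A_+$ and a continuous function $f \colon Q (A) \to \mathbb{R}$, let $U (b, a; f)$ be the open set $\{ v \in A \colon \rk (b v a) > f \}$. The \emph{generic rank} $\gamma (b, a) \colon Q (A) \to [0, \infty]$ is the pointwise supremum of all continuous $f$ such that $U (b_\eta, a_\eta; f)$ is dense in $A$ for some $\eta > 0$.
\end{dfn}

The sets $U (b_\eta, a_\eta; f)$ grow as $\eta$ decreases, and are contained in $U (b, a; f)$.

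\begin{lem}\label{LemGamma}
Let $a, b \in A_+$.
\begin{enumerate}
\item\label{LemGamma1}
If $f$ is continuous and $f < \gamma (b, a)$, then $U (b_\eta, a_\eta; f)$ is dense for some $\eta > 0$.
\item\label{LemGamma2}
If $\ph \colon Q (A) \to \mathbb{R}$ is lower semicontinuous, $\eta > 0$, and $\rk (b_\eta v a_\eta) \geq \ph$ for a dense set of $v \in A$, then $\gamma (b, a) \geq \ph$.
\item\label{LemGamma3}
If $a \precsim_A c$ and $b \precsim_A d$, then $\gamma (b, a) \leq \gamma (d, c)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (\ref{LemGamma1}), by compactness, $f$ is less than the maximum of finitely many functions as in the definition. A finite intersection of dense open sets is dense, so the claim follows. Part (\ref{LemGamma2}) holds because $\ph$ is the supremum of the continuous functions $f < \ph$.

For (\ref{LemGamma3}), suppose $U (b_\eta, a_\eta; f)$ is dense. Lemma~\ref{LemCuntz}(\ref{LemCuntz2}) provides $\dt > 0$ and contractions $s \in c_\dt A$ and $t \in d_\dt A$ with $s^* s a_\eta = a_\eta$ and $b_\eta t^* t = b_\eta$. Given $v \in A$, there is an arbitrarily small $w$ with $t^* v s + w \in U (b_\eta, a_\eta; f)$. Since
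\[
b_\eta t^* (v + t w s^*) s a_\eta = b_\eta (t^* v s + w) a_\eta,
\]
we have $v + t w s^* \in U (d_\dt, c_\dt; f)$. So this set is dense.
\end{proof}

By Lemma~\ref{LemGamma}(\ref{LemGamma3}), we may write $\gamma (y, x)$ for $x, y \in \Cu (A)$, and this function is increasing in both variables. The next lemma shows that an inequality between the ranks of the targets is already enough.

\begin{lem}\label{LemTarget}
Let $k, x, y \in \Cu (A)$, with $k$ bounded and $\wh{k} \leq \wh{y}$. Then $\gamma (k, x) \leq \gamma (y, x)$.
\end{lem}

\begin{proof}
Write $k = [c]$ and $x = [a]$. Suppose $U (c_\eta, a_\eta; f)$ is dense, and let $\tau \in Q (A)$ and $\ep > 0$. We must show that $\gamma (y, x) (\tau) \geq f (\tau) - \ep$. After decreasing $\eta$, we have $d_\tau (c_\eta) > d_\tau (c) - \ep$. Choose a continuous function $g$ with $\rk (c_\eta) \leq g \leq \rk (c)$. By Lemma~\ref{LemQ}(\ref{LemQ5}), there are $b \in A_+$ and $\dt \in (0, \eta)$ such that
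\[
b \precsim_A c_\eta, \qquad [b] \leq y, \qquad \mbox{and} \qquad d_\tau (b_\dt) > d_\tau (c) - \ep \geq g (\tau) - \ep.
\]
Lemma~\ref{LemCuntz}(\ref{LemCuntz2}) gives $s \in A$ such that $t = c_\eta s$ is a contraction with $b_\dt t^* t = b_\dt$.

Let $v \in A$. Choose an arbitrarily small $w$ with $t v + w \in U (c_\eta, a_\eta; f)$. Then
\[
b_\dt (v + t^* w) a_\eta = (b_\dt s^*) \cdot c_\eta \cdot \big( (t v + w) a_\eta \big).
\]
Using Lemma~\ref{LemRank}(\ref{LemRank3}) at the first step, we get
\begin{align*}
\rk \big( b_\dt (v + t^* w) a_\eta \big)
& \geq \rk (b_\dt t^*) + \rk \big( c_\eta (t v + w) a_\eta \big) - \rk (c_\eta)
\\
& \geq \rk (b_\dt) + f - g.
\end{align*}
The last function is lower semicontinuous and does not depend on $v$. By Lemma~\ref{LemGamma}, it is at most $\gamma (y, x)$. Its value at $\tau$ exceeds $f (\tau) - \ep$.
\end{proof}

A column of length $n$ can be rewritten as a row. This trades a large target for a large source, at the cost of a fixed factor.

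\begin{lem}\label{LemReshape}
Let $x, y \in \Cu (A)$ and let $n \in \N$. Then $\gamma (n y, x) \leq n \cdot \gamma (y, n x)$.
\end{lem}

\begin{proof}
Since $A$ is stable, there are isometries $S_1, \ldots, S_n \in \cM (A)$ with $\sum_j S_j S_j^* = 1$. The homomorphism $\Delta (c) = \sum_j S_j c S_j^*$ satisfies $[\Delta (c)] = n [c]$ for $c \in A_+$. The formula $T (v) = \sum_j S_j^* v S_j^*$ defines a homeomorphism of $A$, with inverse $w \mapsto \sum_j S_j w S_j$. Write $x = [a]$ and $y = [b]$. For all $v \in A$ and $\eta > 0$,
\[
\Delta (b)_\eta \, v \, a_\eta = \sum_{j = 1}^n S_j \big( b_\eta \, T (v) \, \Delta (a)_\eta \big) S_j.
\]
Hence $T$ maps $U (\Delta (b)_\eta, a_\eta; f)$ into $U (b_\eta, \Delta (a)_\eta; f / n)$.
\end{proof}

To use Lemma~\ref{LemReshape}, we have to divide the source by $n$. It is enough to do so at one quasitrace at a time, and that is always possible.

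\begin{lem}\label{LemDivide}
Let $x \in \Cu (A)$ be bounded, let $n \in \N$, and let $\tau \in Q (A)$. Then
\[
\sup \{ \wh{z} (\tau) \colon n z \leq x \} = \tfrac{1}{n} \cdot \wh{x} (\tau).
\]
\end{lem}

\begin{proof}
Set $\ld = d_\tau$ and call the supremum $s$. Clearly $n s \leq \ld (x)$. Let $h \neq 0$ be bounded. By Lemma~\ref{LemQ}(\ref{LemQ4}), it suffices to prove that $\ld (x) - n s \leq n \ld (h)$. Choose $N$ with $x \leq N h$, and let $\ep > 0$. All values of functionals below are finite.

Choose $z' \ll z$ with $n z \leq x$ and $\ld (z') > s - \ep$. By (O5), there is $y$ with $n z' + y \leq x \leq n z + y$. Choose a decomposition $\ld = \nu + \mu$ into functionals for which $\nu (y) + n \mu (h)$ is within $\ep$ of its infimum over all decompositions. Comparison with $\ld = 0 + \ld$ gives $\nu (y) \leq n \ld (h) + \ep$. Therefore
\begin{equation}\label{EqDiv1}
\ld (x) - n s \leq \ld (y) \leq n \ld (h) + \ep + N \mu (h).
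\end{equation}
Whenever $\mu = \mu_1 + \mu_2$, comparison with $\ld = (\nu + \mu_2) + \mu_1$ gives
\begin{equation}\label{EqDiv2}
\mu_2 (y) \geq n \mu_2 (h) - \ep.
\end{equation}

We claim that for $j = 0, 1, \ldots, n$ there is $h_j \leq h$ such that $j h_j \leq y$ and $\mu (h_j) > \mu (h) - (j + 1) \ep$. Take $h_0 = h$. Given $h_j$ with $j < n$, choose $h' \ll h_j$ with $\mu (h') > \mu (h) - (j + 1) \ep$, and use (O5) to find $y'$ with $j h' + y' \leq y \leq j h_j + y'$. If $\mu = \mu_1 + \mu_2$, then (\ref{EqDiv2}) implies that $\mu_2 (y') \geq (n - j) \mu_2 (h) - \ep \geq \mu_2 (h') - \ep$. Thus
\[
\mu_1 (h') + \mu_2 (y') \geq \mu (h') - \ep > \mu (h) - (j + 2) \ep.
\]
Theorem~\ref{ThmEdwards} provides $h_{j + 1} \leq h', y'$ with $\mu (h_{j + 1}) > \mu (h) - (j + 2) \ep$. Since $(j + 1) h_{j + 1} \leq j h' + y' \leq y$, the claim is proved.

Now $n (z' + h_n) \leq x$. So $s \geq \ld (z') + \mu (h_n)$, which gives $\mu (h) \leq (n + 2) \ep$. Substitute this in (\ref{EqDiv1}) and let $\ep \to 0$.
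\end{proof}

The following condition is a version for ranks of finiteness of Rieffel's topological stable rank \cite{Rf83}: generic maps into a sufficiently large target have full rank.

\begin{dfn}\label{DfnS}
The algebra $A$ has \emph{property~(S)} if for every bounded $x \in \Cu (A)$ there is a bounded $k \in \Cu (A)$ such that $\gamma (k, z) \geq \wh{z}$ for all $z \leq x$.
\end{dfn}

The main point of this section is that property~(S) improves itself: the target only needs to be slightly larger in rank than the source.

\begin{prp}\label{PrpImprove}
Assume that $A$ has property~(S). Let $a, b \in A_+$ and $\ep > 0$, and suppose that $[a]$ is bounded and $\rk (a) + \ep \leq \rk (b)$. Then $U (b, a; \ph)$ is dense for every continuous function $\ph < \rk (a)$.
\end{prp}

\begin{proof}
Apply Definition~\ref{DfnS} to $[a]$, getting $k$. Choose $n \in \N$ with $\wh{k} \leq n \ep$, and set $\theta = n^{-2}$. Suppose that $x \leq [a]$, that $\wh{y} \geq \ep$, and that $n z \leq x$. Using Lemma~\ref{LemReshape} at the second step and Lemma~\ref{LemTarget} at the third step, we get
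\[
\gamma (y, x) \geq \gamma (y, n z) \geq \tfrac{1}{n} \gamma (n y, z) \geq \tfrac{1}{n} \gamma (k, z) \geq \tfrac{1}{n} \wh{z}.
\]
So Lemma~\ref{LemDivide} yields
\begin{equation}\label{EqFraction}
\gamma (y, x) \geq \theta \cdot \wh{x}
\qquad \mbox{whenever $x \leq [a]$ and $\wh{y} \geq \ep$.}
\end{equation}

Choose a continuous function $\psi$ with $\ph < \psi < \rk (a)$. We claim that if $f$ is continuous and $U (b, a; f)$ is dense, then so is
\[
U \Big( b, a; \, \frac{f + \theta \psi}{1 + \theta} \Big).
\]
The claim implies the proposition. Indeed, starting with $f = -1$ and iterating, we obtain functions which converge uniformly to $\psi$, and so eventually exceed $\ph$.

To prove the claim, it is enough to approximate a given $v \in U (b, a; f)$. Set $u = b v a$ and $m = b u u^* b$. Then $\rk (m) \leq \rk (a)$. Since $a v^* m v a = (u^* u)^2$, we also have $\rk (m v a) > f$. By Lemma~\ref{LemRank}(\ref{LemRank1}), there is $\dt > 0$ such that $t = a v^* m_\dt^2 v a$ satisfies $\rk (t) > f$, and then $\zeta > 0$ such that $\rk (t_\zeta) > f$. Define
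\[
c = \xi_\dt (m) b^2 \xi_\dt (m) \in \overline{b A b}
\qquad \mbox{and} \qquad
d = a \, \xi_\zeta (t)^2 a.
\]
These serve as a cokernel and a kernel of $u$. We have $m_\dt c = 0$ and $[d] \leq [a]$. From $b = b \xi_\dt (m) + b (1 - \xi_\dt (m))$ we get $\rk (b) \leq \rk (c) + \rk (m)$, so $\rk (c) \geq \ep$. In the same way, $\rk (a) \leq \rk (d) + \rk (t)$. Since $\psi - \rk (t)$ is upper semicontinuous, Lemma~\ref{LemQ}(\ref{LemQ3}) and (\ref{EqFraction}) provide a continuous function $g$ with
\begin{equation}\label{EqG}
\theta \cdot (\psi - \rk (t)) < g < \theta \cdot \rk (d) \leq \gamma (c, d).
\end{equation}
By Lemma~\ref{LemGamma}(\ref{LemGamma1}), there are $\eta > 0$ and an arbitrarily small $w \in A$ such that $v + w \in U (c_\eta, d_\eta; g)$. Set $v' = v + (1 - \xi_\eta (c)) w$. Then $m_\dt v' = m_\dt v$ and $c_\eta v' = c_\eta (v + w)$. The second equation gives
\[
\rk \big( c v' a \xi_\zeta (t) \big) \geq \rk (c v' d) \geq \rk (c_\eta v' d_\eta) > g.
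\]

Let $X$ be the column with entries $m_\dt v' a$ and $c v' a$. As $m_\dt$ and $c$ are orthogonal elements of $\overline{b A b}$, we have
\[
\rk (t) \leq \rk (X) = \rk \big( (m_\dt + c) v' a \big) \leq \rk (b v' a).
\]
Moreover,
\[
\begin{pmatrix} t_\zeta a v^* m_\dt & 0 \\ 0 & 1 \end{pmatrix}
X
\begin{pmatrix} 1 & \xi_\zeta (t) \end{pmatrix}
= \begin{pmatrix} t_\zeta t & 0 \\ c v' a & c v' a \xi_\zeta (t) \end{pmatrix},
\]
so $\rk (X) > f + g$ by Lemma~\ref{LemRank}(\ref{LemRank2}). Using both lower bounds for $\rk (X)$ at the first step and (\ref{EqG}) at the second step, we get
\[
(1 + \theta) \cdot \rk (b v' a) > f + g + \theta \cdot \rk (t) > f + \theta \psi.
\]
Since $\| v' - v \| \leq \| w \|$, the claim follows.
\end{proof}

\begin{thm}\label{ThmGeneric}
Assume that $A$ has property~(S), and let $a, b \in A_+$.
\begin{enumerate}
\item\label{ThmGeneric1}
Let $f \colon Q (A) \to \mathbb{R}$ be continuous and affine, with $f < \rk (a)$ and $f < \rk (b)$. Then $U (b, a; f)$ is dense. In particular, there is $z \leq [a], [b]$ with $f < \wh{z}$.
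\item\label{ThmGeneric2}
If $\rk (a) \leq \rk (b)$, then $\{ v \in A \colon \rk (b v a) = \rk (a) \}$ is a dense $G_\dt$ set.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $\gamma (c, c) \geq \rk (c)$ for all $c \in A_+$. Let $\eta, \ep > 0$, and let $\ph < \rk (c_\eta)$ be continuous. Choose $h \in A_+ \setminus \{0\}$ with $\rk (h) \leq \ep$, and isometries $S_1, S_2 \in \cM (A)$ with orthogonal ranges. Since $\inf \rk (h) > 0$, Proposition~\ref{PrpImprove} shows that $U (S_1 c_\eta S_1^* + S_2 h S_2^*, \, c_\eta; \, \ph)$ is dense. The continuous surjection $v \mapsto S_1^* v$ carries this set into $U (c_\eta, c_\eta; \ph - \ep)$. Hence $\gamma (c, c) \geq \ph - \ep$, as required.

Now let $f$ be as in (\ref{ThmGeneric1}), and choose $\ep > 0$ with $f + \ep \leq \rk (a), \rk (b)$. Using Lemma~\ref{LemQ}(\ref{LemQ5}) at the last step, we get
\[
\gamma (b, a) \geq \sup_{z \leq [a], [b]} \gamma (z, z) \geq \sup_{z \leq [a], [b]} \wh{z} \geq f + \ep.
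\]
So $U (b, a; f)$ is dense by Lemma~\ref{LemGamma}(\ref{LemGamma1}). For $v$ in this set, take $z = [a v^* b^2 v a]$.

For (\ref{ThmGeneric2}), Lemma~\ref{LemQ}(\ref{LemQ2}) gives continuous affine functions $f_n < \rk (a)$ with supremum $\rk (a)$. The set in question is $\bigcap_n U (b, a; f_n)$, and the Baire category theorem applies.
\end{proof}

We conclude this section by approximating evaluation functions with ranks. On traces, Thiel \cite{Thi26} has done this with no regularity hypothesis, by an argument which uses additivity. We need it on quasitraces. The strategy of taking a common lower bound of pointwise solutions comes from \cite{Thi20, APRT22}, and the initial rounding step is as in \cite{Thi26}.

\begin{prp}\label{PrpRealize}
Assume that $A$ has property~(S). Let $f$ be an evaluation function and let $\ep > 0$. Then there is $w \in \Cu (A)$ with $f < \wh{w} < f + \ep$.
\end{prp}

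\begin{proof}
Write $f (\tau) = \tau (b)$ with $[b]$ bounded. Choose $n \in \N$ such that $\rk (b) + \rk (e) < n \ep / 2$, and consider the finite sum
\[
x = [e] + [b] + \sum_{j \geq 1} [b_{j / n}].
\]
It is bounded. Comparing $\int_0^\infty d_\tau (b_t) \, dt$ with its Riemann sums, we see that $f < \frac{1}{n} \wh{x} < f + \frac{\ep}{2}$.

Fix $\tau \in Q (A)$. By Lemma~\ref{LemDivide}, there are $z' \ll z$ with $n z \leq x$ and $n \wh{z'} (\tau) > \wh{x} (\tau) - \frac{\ep}{2}$. Use (O5) to find $y$ with $(n - 1) z' + y \leq x \leq (n - 1) z + y$. Then $\wh{y} \geq \frac{1}{n} \wh{x} > f$ everywhere, while $\wh{y} (\tau) < f (\tau) + \ep$. By Lemma~\ref{LemQ}, there are $y^\tau \ll y$ and a continuous function $g$ with $f < \wh{y^\tau} \leq g \leq \wh{y}$. In particular, $\wh{y^\tau} < f + \ep$ on a neighborhood of $\tau$.

Finitely many of these neighborhoods, say those of $\tau_1, \ldots, \tau_l$, cover $Q (A)$. Repeated use of Theorem~\ref{ThmGeneric}(\ref{ThmGeneric1}) gives $w \leq y^{\tau_1}, \ldots, y^{\tau_l}$ with $f < \wh{w}$. Then $\wh{w} < f + \ep$ everywhere.
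\end{proof}

\section{The relative radius of comparison of a finite index inclusion}\label{SecIndex}

In this section, we prove (\ref{EqIntroIndex}). The following definition is Watatani's \cite{Wat90}, except that the quasi-basis may consist of multipliers, as is needed in the non-unital case.

\begin{dfn}
An inclusion $B \subseteq A$ of C*-algebras has \emph{finite index} if there are a conditional expectation $E \colon A \to B$ and $u_1, \ldots, u_m \in \cM (A)$, called a \emph{quasi-basis}, such that $x = \sum_{j = 1}^m E (x u_j) u_j^*$ for all $x \in A$.
\end{dfn}

Such an inclusion is nondegenerate, and $B \otimes \cK \subseteq A \otimes \cK$ again has finite index. The trivial inclusion $A \subseteq A$ has finite index. The following lemma is standard.

\begin{lem}\label{LemIndex}
Let $B \subseteq A$ have finite index. Then there are $L > 0$ and a homomorphism $\pi \colon A \to M_m (B)$ such that $c \leq L \cdot E (c)$ and $E (c) \precsim_B \pi (c)$ for all $c \in A_+$.
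\end{lem}

\begin{proof}
Set $\pi (x) = (E (u_i^* x u_j))_{i, j}$. This is a homomorphism by the quasi-basis identity. Let $U$ be the row $(u_j)_j$ and let $X$ be the row $(E (c^{1/2} u_j))_j$. Then $c^{1/2} = X U^*$ and $X X^* = E (c)$. So $c = X U^* U X^* \leq \| U \|^2 E (c)$. The Schwarz inequality for the matrix amplification of $E$ gives $X^* X \leq \pi (c)$, and $X^* X \sim_B E (c)$.
\end{proof}

\begin{ntn}\label{NtnIndex}
Let $B \subseteq A$ be a finite index inclusion of stable, stably finite, simple, non-type-I C*-algebras, and let $L$ and $\pi$ be as above. Fix $e \in B_+ \setminus \{0\}$ with $[e]_B$ bounded, and use it to define both $Q (B)$ and $Q (A)$. Restriction then maps $Q (A)$ into $Q (B)$. Let $\iota_* \colon \Cu (B) \to \Cu (A)$ and $\pi_* \colon \Cu (A) \to \Cu (B)$ be induced by the inclusion and by $\pi$. Set $K = \sup_{\sigma \in Q (B)} \sigma (\pi (e)) \in (0, \infty)$. For $c \in A_+$ and $x \in \Cu (A)$, we have
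\begin{equation}\label{EqIndex}
[E (c)]_B \leq \pi_* ([c]_A),
\qquad
x \leq \iota_* (\pi_* (x)),
\qquad
\sup_{Q (B)} \wh{\pi_* (x)} \leq K \sup_{Q (A)} \wh{x}.
\end{equation}
The first two relations follow from Lemma~\ref{LemIndex}. The third holds because, for $\sigma \in Q (B)$, the quasitrace $\sigma \circ \pi$ is $\sigma (\pi (e))$ times an element of $Q (A)$.
\end{ntn}

\begin{prp}\label{PrpS}
Adopt Notation~\ref{NtnIndex}, and assume that $\rc (\Cu (B), [e]) < \infty$. Then $A$ and $B$ have property~(S).
\end{prp}

\begin{proof}
It suffices to treat $A$, since we can then apply the result to $B \subseteq B$. Suppose that $\Cu (B)$ has $r$-comparison relative to $[e]$, and let $x \in \Cu (A)$ be bounded. Let $c \in B_+$ be the direct sum of so many copies of $2 e / \| e \|$ that the contraction $b = (c - 1)_+$ satisfies
\[
\rk (b_{1/2}) \geq 2 \cdot \wh{\pi_* (x)} + r \cdot \rk (e)
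\]
on $Q (B)$. We show that $k = [c]_A$ is as in Definition~\ref{DfnS}. Let $a \in A_+$ satisfy $[a] \leq x$, and let $\eta \in (0, 1)$, $v \in A$, and $\ep > 0$. By Lemma~\ref{LemGamma}(\ref{LemGamma2}), and since $b \in \overline{A c_\eta}$, it is enough to find a contraction $s \in A$ with $\rk (b (v + \ep s) a_\eta) \geq \rk (a_\eta)$.

Choose $M > 4 L \ep^{-2}$, and set
\[
h = 1 - \xi_\eta (a),
\qquad
t = E (b v h^2 v^* b),
\qquad \mbox{and} \qquad
d = \big( b - M t - \tfrac{1}{2} \big)_+ \in B.
\]
By (\ref{EqIndex}), $[t]_B \leq \pi_* (x)$. Since $b \leq M t + d + \frac{1}{2}$, Lemma~\ref{LemCuntz}(\ref{LemCuntz1}) gives $[b_{1/2}]_B \leq [t]_B + [d]_B$. Therefore $\rk (d) \geq \wh{\pi_* (x)} + r \cdot \rk (e)$ on $Q (B)$, and so $\pi_* (x) \leq [d]_B$. By (\ref{EqIndex}) again, $a \precsim_A d$.

Lemma~\ref{LemCuntz}(\ref{LemCuntz2}) now provides a contraction $s \in d A$ with $s^* s a_\eta = a_\eta$. As $d (b - M t - \frac{1}{2}) d = d^3 \geq 0$, we have
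\[
s^* b s \geq M s^* t s + \tfrac{1}{2} s^* s.
\]
It follows that $q = s^* b s + 1 - s^* s$ satisfies $q \geq \frac{1}{2}$, and that
\[
\| s^* b v h \|^2 \leq L \| s^* t s \| \leq L M^{-1} < \ep^2 / 4.
\]
Hence $s^* b v h + \ep q$ is invertible in $A^+$. The required inequality follows from the identity
$s^* b (v + \ep s) a_\eta = (s^* b v h + \ep q) a_\eta$.
\end{proof}

The next lemma places an element of $\Cu (B)$ inside an element of $\Cu (A)$ of larger rank, after discarding a uniformly small part. It is essential that the part which is kept again comes from $B$.

\begin{lem}\label{LemDescent}
Adopt Notation~\ref{NtnIndex}, and assume that $A$ has property~(S). Let $w' \ll w$ in $\Cu (B)$, let $y \in \Cu (A)$ satisfy $\wh{\iota_* (w)} \leq \wh{y}$, and let $\ep > 0$. Then there are $z, s \in \Cu (B)$ and $y' \in \Cu (A)$ such that
\[
w' \leq z + s,
\qquad
\sup_{Q (B)} \wh{s} \leq \ep,
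\qquad \mbox{and} \qquad
\iota_* (z) + y' \leq y \leq \iota_* (w) + y'.
\]
\end{lem}

\begin{proof}
Choose a contraction $b \in B_+$ with $w' \ll [b]_B \ll w$, and then $\zeta > 0$ with $w' \ll [(b^2)_{2 \zeta}]_B$. Write $y = [g]_A$. By Theorem~\ref{ThmGeneric}(\ref{ThmGeneric2}), there is $v \in A$ such that $d = b v^* g^2 v b$ has the same rank as $b$ on $Q (A)$. Note that $d \in \overline{b A b}$ and $[d]_A \leq y$.

For $\dt > 0$, set $c (\dt) = b \, \xi_\dt (d)^2 b$. This contraction is Cuntz equivalent to $\xi_\dt (d) b^2 \xi_\dt (d)$, which is in $\overline{b A b}$ and is orthogonal to $d_\dt$. So, for $\tau \in Q (A)$,
\[
\tau (c (\dt)) \leq \rk (c (\dt)) (\tau) \leq \rk (d) (\tau) - \rk (d_\dt) (\tau).
\]
Thus the continuous functions $\tau \mapsto \tau (c (\dt))$ decrease pointwise to zero as $\dt$ decreases to zero. By Dini's theorem, we can fix $\dt$ such that $\tau (c (\dt)) \leq \zeta \ep / K$ for all $\tau \in Q (A)$. Then $\rk (c (\dt)_\zeta) \leq \ep / K$. Set
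\[
t = E (c (\dt)_\zeta),
\qquad
s = [t]_B,
\qquad \mbox{and} \qquad
q = \xi_{\zeta / L} (t) \in B^+.
\]
By (\ref{EqIndex}), $\wh{s} \leq \ep$ on $Q (B)$.

Since $c (\dt) \leq L t + \zeta$, we have $q c (\dt) q \leq 2 \zeta$. Therefore
\[
q b^2 q \leq 2 \zeta + q b \big( 1 - \xi_\dt (d)^2 \big) b q,
\]
and Lemma~\ref{LemCuntz}(\ref{LemCuntz1}) gives $(q b^2 q)_{2 \zeta} \precsim_A d$. So the element
\[
z_0 = [(q b^2 q)_{2 \zeta}]_B = [(b q^2 b)_{2 \zeta}]_B
\]
of $\Cu (B)$ satisfies $\iota_* (z_0) \leq y$ and $z_0 \leq w$. Also,
\[
b^2 \leq 2 \zeta + (b q^2 b)_{2 \zeta} + b (1 - q^2) b,
\]
so $w' \ll [(b^2)_{2 \zeta}]_B \leq z_0 + s$. Choose $z \ll z_0$ with $w' \leq z + s$. Applying (O5) to $\iota_* (z) \ll \iota_* (z_0) \leq y$, we obtain $y'$.
\end{proof}

We now have everything needed for the central theorem.

\begin{thm}\label{ThmIndex}
Let $B \subseteq A$ be a finite index inclusion of stably finite simple non-type-I C*-algebras, and let $a \in \Ped (B \otimes \cK)_+ \setminus \{0\}$. Then
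\[
\rc \big( \Cu (A), \ [a]_A \big) \leq \rc \big( \Cu (B), \ [a]_B \big).
\]
\end{thm}

\begin{proof}
We may assume that $A$ and $B$ are stable, that $a \in B$, and that $\| a \| = 1$. Adopt Notation~\ref{NtnIndex} with $e = a$, so that $\rk (a) \geq 1$. Suppose that $\Cu (B)$ has $r$-comparison relative to $[a]_B$, and let $\ep > 0$. We prove that $\Cu (A)$ has $(r + 3 \ep)$-comparison relative to $[a]_A$. By Proposition~\ref{PrpS}, both algebras have property~(S).

Let $x, y \in \Cu (A)$ satisfy $\wh{x} + (r + 3 \ep) \rk (a) \leq \wh{y}$, and let $x' \ll x'' \ll x$. It suffices to show that $x' \leq y$. Applying Lemma~\ref{LemDescent} to the trivial inclusion $A \subseteq A$, we get $z, s, y_0 \in \Cu (A)$ such that
\begin{equation}\label{EqSplit}
x' \leq z + s,
\qquad
\wh{s} \leq \ep / K,
\qquad \mbox{and} \qquad
z + y_0 \leq y \leq x'' + y_0.
\end{equation}
Since $\wh{x''}$ is finite, $\wh{y_0} \geq r \cdot \rk (a) + 3 \ep$ on $Q (A)$. We will show that $s \leq y_0$.

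By Lemma~\ref{LemQ}(\ref{LemQ2}), there are evaluation functions $f_1, f_2, \ldots$ on $Q (B)$ whose sum is $r \cdot \rk (a) + 2 \ep$. Proposition~\ref{PrpRealize} and Lemma~\ref{LemQ}(\ref{LemQ3}) give $w_j' \ll w_j$ in $\Cu (B)$ with
\[
f_j < \wh{w_j'} \leq \wh{w_j} < f_j + 2^{-j} \ep.
\]
We construct $z_j \in \Cu (B)$ and $y_j \in \Cu (A)$, for $j \in \N$, such that
\begin{equation}\label{EqInduct}
\wh{z_j} \geq f_j - 2^{-j} \ep,
\qquad
\iota_* (z_j) + y_j \leq y_{j - 1},
\qquad \mbox{and} \qquad
\sum_{l > j} \wh{\iota_* (w_l)} \leq \wh{y_j}.
\end{equation}
The last condition holds for $j = 0$, because restriction maps $Q (A)$ into $Q (B)$. Given $y_{j - 1}$, apply Lemma~\ref{LemDescent} to $w_j' \ll w_j$, to $y_{j - 1}$, and to $2^{-j} \ep$. The resulting elements $z_j$ and $y_j$ satisfy the first two conditions. The third follows from $y_{j - 1} \leq \iota_* (w_j) + y_j$ and finiteness of $\wh{w_j}$.

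Set $w = \sum_{j = 1}^\infty z_j \in \Cu (B)$. By (\ref{EqInduct}), $\iota_* (w) \leq y_0$. Using (\ref{EqIndex}) and (\ref{EqSplit}) at the first step and (\ref{EqInduct}) at the second step, we have, on $Q (B)$,
\[
\wh{\pi_* (s)} + r \cdot \rk (a) \leq \ep + r \cdot \rk (a) \leq \wh{w}.
\]
So $\pi_* (s) \leq w$ by $r$-comparison in $\Cu (B)$. Hence $s \leq \iota_* (\pi_* (s)) \leq \iota_* (w) \leq y_0$. Now (\ref{EqSplit}) gives $x' \leq z + y_0 \leq y$.
\end{proof}

Recall that $A$ has \emph{strict comparison} if $\Cu (A)$ is almost unperforated. Equivalently, $x \leq y$ whenever there is $\ep > 0$ with $(1 + \ep) d_\tau (x) \leq d_\tau (y)$ for all $\tau \in \EQT_2 (A)$ (see \cite{ERS11}). The algebra is \emph{pure} if, in addition, for all $x' \ll x$ and $n \in \N$ there is $w$ with $n w \leq x$ and $x' \leq (n + 1) w$. The case $B = A$ of the following corollary is known when all quasitraces are traces \cite{Thi26}.

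\begin{cor}\label{CorPure}
Let $B \subseteq A$ and $a$ be as in Theorem~\ref{ThmIndex}. Then $B$ has strict comparison if and only if $\rc (\Cu (B), [a]) = 0$, and in this case $A$ is pure.
\end{cor}

\begin{proof}
For either comparison property, it is enough to consider non-zero bounded $x$. For these, $\wh{x}$ and $\rk (a)$ are bounded above and bounded away from zero, and the first assertion follows. If $\rc (\Cu (B), [a]) = 0$, then $\rc (\Cu (A), [a]) = 0$ by Theorem~\ref{ThmIndex}, so $A$ has strict comparison. Let $0 \neq x' \ll x$ in $\Cu (A)$, and choose an evaluation function $g$ with $\wh{x'} \leq g \leq \wh{x}$. By Propositions \ref{PrpS} and~\ref{PrpRealize}, there is $w$ with $(n + \frac{2}{3})^{-1} g \leq \wh{w} \leq (n + \frac{1}{3})^{-1} g$. Strict comparison gives $n w \leq x$ and $x' \leq (n + 1) w$.
\end{proof}

Crossed products by general actions need not be simple, so we record a version for direct sums.

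\begin{cor}\label{CorSum}
Let $B \subseteq A$ have finite index, and suppose that both algebras are finite direct sums of stably finite simple non-type-I C*-algebras. Let $p \in \cM (A)$ and $q \in \cM (B)$ be minimal central projections, and let $a \in \Ped (q B \otimes \cK)_+$ satisfy $p a \neq 0$. Then
\[
\rc \big( \Cu (p A), \ [p a] \big) \leq \rc \big( \Cu (q B), \ [a] \big).
\]
\end{cor}

\begin{proof}
By nondegeneracy, $\cM (B) \subseteq \cM (A)$ and $E$ is an $\cM (B)$-bimodule map. The algebra $A_1 = p q A q$ is a full corner of $p A$, and $b \mapsto p b$ is an isomorphism from $q B$ onto a nondegenerate subalgebra $B_1$ of $A_1$. The map $b \mapsto E (p b)$ is a positive bimodule map from the simple algebra $q B$ to itself. So it is multiplication by a scalar $\ld$, and $\ld > 0$ by Lemma~\ref{LemIndex}. Thus $E_1 (x) = \ld^{-1} p E (x)$ defines a conditional expectation from $A_1$ to $B_1$. Set $v_j = \ld^{1/2} p q u_j q$. For $x \in A_1$ we have $E (x u_j) \in q B$, and hence
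\[
\sum_{j} E_1 (x v_j) v_j^* = p \sum_j E (x u_j) u_j^* q = x.
\]
So $B_1 \subseteq A_1$ has finite index. Apply Theorem~\ref{ThmIndex} and Remark~\ref{RmkRc}(\ref{RmkRc3}).
\end{proof}

\section{The relative radius of comparison of the crossed product}\label{SecCrossed}

A finite group action gives two finite index inclusions, one of $A$ in the crossed product and one of the crossed product in a matrix algebra over $A$. We apply the results of Section~\ref{SecIndex} to both.

\begin{ntn}\label{NtnAction}
Let $A$ be a stably finite simple non-type-I C*-algebra, and let $\af \colon G \to \Aut (A)$ be an action of a finite group. We regard $A^\af \subseteq A \subseteq A \rtimes_\af G$, and do not distinguish maps from their stabilizations. Let $u_g \in \cM (A \rtimes_\af G)$ be the canonical unitaries, and set $p = \frac{1}{\card (G)} \sum_{g} u_g$. Let $M_G$ be the algebra of operators on $l^2 (G)$, with matrix units $e_{g, h}$. Let $\beta$ be the action on $A \otimes M_G$ obtained by tensoring $\af$ with conjugation by the right regular representation. Then
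\[
\psi (a u_g) = \sum_{h \in G} \af_{h^{-1}} (a) \otimes e_{h, g^{-1} h}
\]
defines an isomorphism $\psi \colon A \rtimes_\af G \to (A \otimes M_G)^\beta$. Also, $a \mapsto p a$ is an isomorphism from $A^\af$ onto $p (A \rtimes_\af G) p$ \cite{Ros79}. For $a \in A^\af$, the element $\psi (p a)$ is the tensor product of $a$ with a rank one projection. So, identifying $\Cu (A \otimes M_G)$ with $\Cu (A)$, we have
\begin{equation}\label{EqPsi}
[\psi (b)] = \sum_{g \in G} [\af_g (b)]_A
\qquad \mbox{and} \qquad
[\psi (p a)] = [a]_A
\end{equation}
for $b \in (A \otimes \cK)_+$ and $a \in (A^\af \otimes \cK)_+$.
\end{ntn}

The following theorem makes no assumption on the action.

\begin{thm}\label{ThmAny}
Let $A$ be a stably finite simple non-type-I C*-algebra, and let $\af \colon G \to \Aut (A)$ be an action of a finite group.
\begin{enumerate}
\item\label{ThmAny1}
If $b \in \Ped (A \otimes \cK)_+ \setminus \{0\}$, then
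\[
\rc \Big( \Cu (A), \ \sum_{g \in G} [\af_g (b)] \Big)
\leq \rc \big( \Cu (A \rtimes_\af G), \ [b] \big)
\leq \rc \big( \Cu (A), \ [b] \big).
\]
If $[b]$ is $\af$-invariant, the left side is $\frac{1}{\card (G)} \cdot \rc (\Cu (A), [b])$.
\item\label{ThmAny2}
If $a \in \Ped (A^\af \otimes \cK)_+$ is full in $A^\af \otimes \cK$, then
\[
\rc \big( \Cu (A), \ [a] \big) \leq \rc \big( \Cu (A^\af), \ [a] \big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Set $C = A \rtimes_\af G$. By Theorem~3.1 of \cite{Rf80}, the crossed product of a simple C*-algebra by a finite group is a finite direct sum of simple C*-algebras. Let $q_1, \ldots, q_n \in \cM (C)$ be the corresponding central projections. Each $q_l C$ embeds in $A \otimes M_G$ and contains the copy $q_l A$ of $A$. So it is stably finite and not of type~I, and $q_l b \neq 0$.

The inclusion $A \subseteq C$ has finite index, with the canonical conditional expectation and the quasi-basis $(u_g)_{g \in G}$. Corollary~\ref{CorSum} gives $\rc (\Cu (q_l C), [q_l b]) \leq \rc (\Cu (A), [b])$ for every $l$. Taking the maximum over $l$, we get the second inequality in (\ref{ThmAny1}).

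The inclusion $\psi (C) \subseteq A \otimes M_G$ also has finite index. Indeed, set $E = \frac{1}{\card (G)} \sum_g \beta_g$. Since $\beta$ permutes the projections $1 \otimes e_{h, h}$ freely, we have
\[
\sum_{h \in G} E \big( x (1 \otimes e_{h, h}) \big) (1 \otimes e_{h, h}) = \frac{1}{\card (G)} \cdot x
\]
for all $x \in A \otimes M_G$, and the elements $\card (G)^{1/2} (1 \otimes e_{h, h})$ form a quasi-basis. By Corollary~\ref{CorSum},
\begin{equation}\label{EqUp}
\rc \big( \Cu (A), \ [\psi (c)] \big) \leq \rc \big( \Cu (q_l C), \ [c] \big)
\end{equation}
for all $l$ and all $c \in \Ped (q_l C \otimes \cK)_+ \setminus \{0\}$. Taking $c = q_1 b \leq b$, and using (\ref{EqPsi}) and Remark~\ref{RmkRc}, we get the first inequality in (\ref{ThmAny1}).

For (\ref{ThmAny2}), choose $l$ such that $c = q_l p a$ is not zero. The algebra $q_l p C p$ is a full corner of $q_l C$ and a direct summand of $p C p \cong A^\af$. So the right side of (\ref{EqUp}) is at most $\rc (\Cu (A^\af), [a])$. Since $[\psi (c)] \leq [a]_A$ by (\ref{EqPsi}), the left side is at least $\rc (\Cu (A), [a])$.
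\end{proof}

\begin{cor}\label{CorStrict}
Let $A$ and $\af$ be as in Theorem~\ref{ThmAny}. If one of $A$, $A \rtimes_\af G$, and $A^\af$ has strict comparison, then all three are pure.
\end{cor}

\begin{proof}
All three are finite direct sums of stably finite simple non-type-I C*-algebras. By Corollary~\ref{CorPure}, strict comparison, pureness, and vanishing of the radius relative to a full element of the Pedersen ideal are equivalent for each of them. By Theorem~\ref{ThmAny}, this condition passes from $A^\af$ to $A$ and from $A$ to $A \rtimes_\af G$. It passes from $A \rtimes_\af G$ to the corner $A^\af$ by Remark~\ref{RmkRc}(\ref{RmkRc3}).
\end{proof}

We now turn to the weak tracial Rokhlin property. The following is Definition~3.1 of \cite{FG20}.

\begin{dfn}
An action $\af$ of a finite group $G$ on a simple C*-algebra $A$ has the \emph{weak tracial Rokhlin property} if, given $\ep > 0$, a finite set $F \subseteq A$, and $x, y \in A_+$ with $\| x \| = 1$, one can find orthogonal positive contractions $f_g \in A$, for $g \in G$, with sum $f$, such that
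\[
\| a f_g - f_g a \| < \ep,
\quad
\| \af_g (f_h) - f_{g h} \| < \ep,
\quad
(y^2 - y f y - \ep)_+ \precsim_A x,
\quad
\| f x f \| > 1 - \ep
\]
for all $a \in F$ and $g, h \in G$.
\end{dfn}

We use this property only through the following known results. Part~(\ref{ThmKnown1}) is from \cite{FG20} (see Corollary~3.3 and Theorem~1.3 there). Parts (\ref{ThmKnown2}) and~(\ref{ThmKnown3}) are Proposition~3.10 and Theorem~4.3 of \cite{AE25}, and go back to \cite{AGP21} in the unital case. None of them requires exactness.

\begin{thm}\label{ThmKnown}
Let $\af$ be an action of a finite group $G$ on a stably finite simple non-type-I C*-algebra $A$, with the weak tracial Rokhlin property.
\begin{enumerate}
\item\label{ThmKnown1}
$A \rtimes_\af G$ and $A^\af$ are simple. The minimal tensor product of $\af$ with any action of $G$ on a simple C*-algebra has the weak tracial Rokhlin property.
\item\label{ThmKnown2}
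If $a, b \in (A^\af)_+$, if $0$ is a limit point of the spectrum of $b$, and if $a \precsim_A b$, then $a \precsim_{A^\af} b$.
\item\label{ThmKnown3}
$\rc (\Cu (A^\af), [a]) \leq \rc (\Cu (A), [a])$ for all $a \in (A^\af \otimes \cK)_+ \setminus \{0\}$.
\end{enumerate}
\end{thm}

The next theorem strengthens Theorem~4.11 of \cite{AE25}. Exactness is removed, the inequality becomes an equality, and in the last part the element need not be invariant.

\begin{thm}\label{ThmRokhlin}
Let $A$ be a stably finite simple non-type-I C*-algebra, and let $\af \colon G \to \Aut (A)$ be an action of a finite group with the weak tracial Rokhlin property. Let $a \in \Ped (A^\af \otimes \cK)_+ \setminus \{0\}$ and let $b \in \Ped (A \otimes \cK)_+ \setminus \{0\}$. Then:
\begin{enumerate}
\item\label{ThmRokhlin1}
$\rc \big( \Cu (A^\af), \ [a] \big) = \rc \big( \Cu (A), \ [a] \big)$.
\item\label{ThmRokhlin2}
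$\rc \big( \Cu (A \rtimes_\af G), \ [a] \big) = \frac{1}{\card (G)} \cdot \rc \big( \Cu (A), \ [a] \big)$.
\item\label{ThmRokhlin3}
$\rc \big( \Cu (A \rtimes_\af G), \ [b] \big) = \rc \big( \Cu (A), \ \sum_{g \in G} [\af_g (b)] \big)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $A^\af$ is simple, $a$ is full. So (\ref{ThmRokhlin1}) follows from Theorem~\ref{ThmAny}(\ref{ThmAny2}) and Theorem~\ref{ThmKnown}(\ref{ThmKnown3}). By Theorem~\ref{ThmKnown}(\ref{ThmKnown1}), the action $\beta$ of Notation~\ref{NtnAction} has the weak tracial Rokhlin property. Applying (\ref{ThmRokhlin1}) to $\beta$ and $\psi (b)$, and using (\ref{EqPsi}), we get (\ref{ThmRokhlin3}). Part~(\ref{ThmRokhlin2}) is the case $b = a$.
\end{proof}

In \cite{AE25}, exactness enters through a formula for the trace of $p a$. The proof above bypasses that formula, but it does hold for quasitraces. This answers Question~4.8 of \cite{AE25}.

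\begin{prp}
Let $A$ and $\af$ be as in Theorem~\ref{ThmRokhlin}, let $a \in (A^\af \otimes \cK)_+$, and let $\tau \in \EQT_2 (A \rtimes_\af G)$. Then
\[
d_\tau (a) = \card (G) \cdot d_\tau (p a)
\qquad \mbox{and} \qquad
\tau (a) = \card (G) \cdot \tau (p a).
\]
\end{prp}

\begin{proof}
By (\ref{EqPsi}), $\psi (a)$ is Cuntz equivalent over $A \otimes M_G$ to the direct sum of $\card (G)$ copies of $\psi (p a)$. Both elements are fixed by $\beta \otimes \id_{\cK}$ and have the same spectrum as $a$. If $0$ is a limit point of this spectrum, two applications of Theorem~\ref{ThmKnown}(\ref{ThmKnown2}) to $\beta \otimes \id_{\cK}$ show that $[a] = \card (G) \cdot [p a]$ in $\Cu (A \rtimes_\af G)$.

For general $a$, we may assume that $\tau \neq \tau_\infty$. Since $A^\af$ is simple and not of type~I, each of its non-zero hereditary subalgebras contains a positive element with spectrum $[0, 1]$ (Lemma~2.1 of \cite{Ph14}). Choose such an element $h$ with bounded class, so that $d_\tau (h) < \infty$. Apply the previous paragraph to $a \oplus h$ and to $h$, and subtract. This gives the first formula. The second follows by integration, since $(p a)_t = p \cdot a_t$.
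\end{proof}

\section{Examples}\label{SecExamples}

We end by showing that the bounds are sharp and by giving some applications. For unital $A$, Theorem~\ref{ThmAny} and Remark~\ref{RmkRc}(\ref{RmkRc4}) say that every action of a finite group satisfies
\begin{equation}\label{EqUnital}
\frac{1}{\card (G)} \cdot \rc (A) \leq \rc (A \rtimes_\af G) \leq \rc (A) \leq \rc (A^\af).
\end{equation}

\begin{eme}
Let $\af$ be the Rokhlin action of $\mathbb{Z} / 2 \mathbb{Z}$ on the simple unital AH algebra $A$ constructed in Section~6 of \cite{AGP21}. Here $0 < \rc (A) < \infty$, and the first and last inequalities in (\ref{EqUnital}) are equalities. Since $A^\af$ is unital, it is contained in $\Ped (A^\af \otimes \cK)$. So Theorem~\ref{ThmRokhlin} gives
\[
\rc \big( \Cu (A^\af), \ [a] \big) = \rc \big( \Cu (A), \ [a] \big)
\]
for every $a \in (A^\af)_+ \setminus \{0\}$. This answers Question~5.9 of \cite{AE25}.
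\end{eme}

\begin{eme}
Let $A$ be stably finite, simple, infinite-dimensional, and unital, and let $\af$ be a weakly tracially strictly approximately inner action of a finite group, with simple crossed product. By \cite{ASV23}, $\rc (A) \leq \rc (A \rtimes_\af G)$. Hence (\ref{EqUnital}) gives
\[
\rc (A \rtimes_\af G) = \rc (A)
\]
for all such actions. There are examples in \cite{ASV23} with $0 < \rc (A) < \infty$, so the middle inequality in (\ref{EqUnital}) is sharp as well. Actions of $\mathbb{Z} / 2 \mathbb{Z}$ with $\frac{1}{2} \rc (A) < \rc (A \rtimes_\af G) < \rc (A)$ are constructed in \cite{AP26}.
\end{eme}

\begin{eme}
For $2 \leq n < \infty$, the reduced free group C*-algebra $C^*_{\mathrm{r}} (F_n)$ has strict comparison \cite{AGKP25}. By Corollary~\ref{CorStrict}, the crossed product and the fixed point algebra of every finite group action on $C^*_{\mathrm{r}} (F_n)$ are pure. This algebra is not nuclear, so the results of \cite{OAIc, OAIe} do not apply to it.
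\end{eme}

The assumption that $a$ is in the Pedersen ideal, which is also made in Theorem~4.11 of \cite{AE25}, is what allows us to deduce property~(S) from finiteness of the radius. We do not know whether it is necessary.

\begin{qst}
Is Theorem~\ref{ThmIndex} true for every non-zero $a \in (B \otimes \cK)_+$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{AGKP25}
T.~Amrutam, D.~Gao, S.~Kunnawalkam Elayavalli, and G.~Patchell,
\emph{Strict comparison in reduced group C*-algebras},
Invent. Math. \textbf{242} (2025).

\bibitem{APRT21}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel,
\emph{Edwards' condition for quasitraces on C*-algebras},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021), 525--547.

\bibitem{APRT22}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel,
\emph{C*-algebras of stable rank one and their Cuntz semigroups},
Duke Math. J. \textbf{171} (2022), 33--99.

\bibitem{ABMPS26}
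D.~Archey, J.~Buck, J.~Mohammadkarimi, N.~C. Phillips, and A.~Seth,
\emph{Pureness of certain crossed product C*-algebras},
arXiv:2604.10080.

\bibitem{ASV23}
M.~A. Asadi-Vasfi,
\emph{The radius of comparison of the crossed product by a weakly tracially strictly approximately inner action},
Studia Math. \textbf{271} (2023).

\bibitem{AE25}
M.~A. Asadi-Vasfi and G.~A. Elliott,
\emph{The relative radius of comparison of the crossed product of a non-unital C*-algebra by a finite group},
arXiv:2505.00952.

\bibitem{AGP21}
M.~A. Asadi-Vasfi, N.~Golestani, and N.~C. Phillips,
\emph{The Cuntz semigroup and the radius of comparison of the crossed product by a finite group},
Ergodic Theory Dynam. Systems \textbf{41} (2021), 3541--3592.

\bibitem{AHS25}
M.~A. Asadi-Vasfi, I.~Hirshberg, and A.~Seth,
\emph{The radius of comparison for actions of $\mathbb{Z}^d$ on simple AH algebras},
arXiv:2503.05329.

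\bibitem{AP26}
M.~A. Asadi-Vasfi and N.~C. Phillips,
\emph{The dynamical radius of comparison for C*-dynamical systems},
arXiv:2609.30211.

\bibitem{BRTW12}
B.~Blackadar, L.~Robert, A.~Tikuisis, A.~S. Toms, and W.~Winter,
\emph{An algebraic approach to the radius of comparison},
Trans. Amer. Math. Soc. \textbf{364} (2012), 3657--3674.

\bibitem{BK04}
E.~Blanchard and E.~Kirchberg,
\emph{Non-simple purely infinite C*-algebras: the Hausdorff case},
J. Funct. Anal. \textbf{207} (2004), 461--513.

\bibitem{CEI08}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu,
\emph{The Cuntz semigroup as an invariant for C*-algebras},
J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{ERS11}
G.~A. Elliott, L.~Robert, and L.~Santiago,
\emph{The cone of lower semicontinuous traces on a C*-algebra},
Amer. J. Math. \textbf{133} (2011), 969--1005.

\bibitem{FG20}
M.~Forough and N.~Golestani,
\emph{The weak tracial Rokhlin property for finite group actions on simple C*-algebras},
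Doc. Math. \textbf{25} (2020), 2507--2552.

\bibitem{Fu26}
X.~Fu,
\emph{From stable rank one to real rank zero: a note on tracial approximate oscillation zero},
arXiv:2512.23911.

\bibitem{KT26}
E.~Kessinger and A.~S. Toms,
\emph{Subquadratic growth and uniform property $\Gamma$},
arXiv:2607.23817.

\bibitem{OAIq}
OpenAI,
\emph{A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness},
preprint, 2026, github.com/openai/math.

\bibitem{OAIc}
OpenAI,
\emph{Cuntz comparison and Jiang--Su absorption},
preprint, 2026, github.com/openai/math.

\bibitem{OAIe}
OpenAI,
\emph{Equivariant Jiang--Su stability for amenable actions in the unital stably finite case},
preprint, 2026, github.com/openai/math.

\bibitem{Ped}
G.~K. Pedersen,
\emph{C*-Algebras and their Automorphism Groups},
Academic Press, London, 1979.

\bibitem{Ph14}
N.~C. Phillips,
\emph{Large subalgebras},
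arXiv:1408.5546.

\bibitem{Rf80}
M.~A. Rieffel,
\emph{Actions of finite groups on C*-algebras},
Math. Scand. \textbf{47} (1980), 157--176.

\bibitem{Rf83}
M.~A. Rieffel,
\emph{Dimension and stable rank in the K-theory of C*-algebras},
Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{Ror92}
M.~R{\o}rdam,
\emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II},
J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{RW10}
M.~R{\o}rdam and W.~Winter,
\emph{The Jiang--Su algebra revisited},
J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{Ros79}
J.~Rosenberg,
\emph{Appendix to O.~Bratteli's paper on ``Crossed products of UHF algebras''},
Duke Math. J. \textbf{46} (1979), 25--26.

\bibitem{Thi20}
H.~Thiel,
\emph{Ranks of operators in simple C*-algebras with stable rank one},
Comm. Math. Phys. \textbf{377} (2020), 37--76.

\bibitem{Thi26}
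H.~Thiel,
\emph{Ranks of operators and pureness of C*-algebras},
arXiv:2610.06761.

\bibitem{Tom06}
A.~S. Toms,
\emph{Flat dimension growth for C*-algebras},
J. Funct. Anal. \textbf{238} (2006), 678--708.

\bibitem{Tom26}
A.~S. Toms,
\emph{Schubert calculus and uniform property $\Gamma$},
arXiv:2606.12188.

\bibitem{Wat90}
Y.~Watatani,
\emph{Index for C*-subalgebras},
Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\end{thebibliography}

\end{document}
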